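\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\hI}{{\widehat I}}
\newcommand{\hJ}{{\widehat J}}
\newcommand{\hk}{{\hat k}}
\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
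\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\real}{Re}

\title[Fourier transform of Stokes data via integrals along rays]
{The Fourier transform of Stokes data at infinity via Laplace integrals along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dou\c{c}ot and Hohl described the Fourier transform of the Stokes local system
of a connection on the affine line whose exponents at infinity are monomials of
one degree $k>1$ with coefficients of equal modulus. They deduced their rule
from Mochizuki's theory of Stokes shells. We give a short direct proof of the
rule, including all signs. Laplace's method for a real integral yields one
linear identity between the recessive solutions of the transform, and the rule
follows by comparing coefficients. The same identity gives an explicit inverse
for the induced isomorphism of wild character varieties.
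\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic connection on the affine line is determined by its Stokes data at
infinity, which can be packaged as a \emph{Stokes local system}
\cite{BY15,Boa21}. The Fourier transform is easy to define on the connection,
but it usually changes the rank, and its effect on Stokes data is much harder
to see.

Explicit answers are known for regular singular systems \cite{Mal91,DHMS20} and
for systems of pure Gaussian type \cite{Sab16,Ho22}. The general problem was
treated by Malgrange \cite{Mal91} and by Mochizuki \cite{Moc10,Moc18}, who
computes the Stokes structure on the rapid decay homology of an arbitrary
connection and expresses the result through \emph{Stokes shells}. Dou\c{c}ot
and Hohl \cite{DH24} compared Stokes shells with Stokes local systems, and so
extracted from \cite{Moc18} a topological transformation rule for a large class
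of connections of slope $>1$. In a sequel \cite{DH26}, they showed that for
symmetric irregular classes the Fourier transform is a Gale transform, and
obtained closed formulas from the theory of friezes \cite{MGOST14}. The sequel
also uses the results of \cite{Moc18}.

In this article we prove the rule of \cite{DH24}, under the same hypotheses,
without using any result of \cite{Moc18,DH24,DH26}.

\subsection*{The setting}
Throughout, $(E,\nabla)$ is an algebraic connection on the affine line whose
exponents at infinity are monomials $az^k$. The degree $k=s/r>1$, written in
lowest terms, and the modulus $|a|\neq0$ are the same for all exponents. The
arguments of the coefficients, the multiplicities and the formal monodromy are
arbitrary. This is \cite[Assumption~4.1]{DH24}. Rescaling $z$ by a positive
constant, and the dual variable by its inverse, we may assume $|a|=1/k$. Put
\[
\hk=\frac{k}{k-1}=\frac{s}{s-r},\qquad \alpha=\frac{\pi}{k},\qquad
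\wh\alpha=\frac{\pi}{\hk},\qquad\text{so that}\quad \alpha+\wh\alpha=\pi .
\]
Objects attached to the Fourier transform carry a hat.

\subsection*{Main results}
Let $V$ be the space of flat sections of $E$. The germs $f$ of the exponents
form finitely many circles, and the sign of $\real f$ cuts these into positive
and negative intervals. Each interval $I$ carries a space $K_I$ of formal
solutions, together with maps $\iota_I\colon K_I\to V$ and $p_I\colon V\to K_I$.
The Legendre transform sends $I$ to an interval $\hI$ of the opposite sign.

\begin{thm}[{\cite[Theorem~5.3]{DH24}; the signs are given in Theorem~\ref{thm:main}}]
\label{thm:intro}
There are identifications $\wh K_\hI=K_I$ under which the gluing maps of the two
formal local systems agree up to explicit signs, and
\[
\wh p_\hJ\,\wh\iota_\hI=\pm\,p_J\,\iota_I
\qquad\text{for every Stokes arrow }\hI\to\hJ .
\]
These data determine the Stokes local system of the Fourier transform.
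\end{thm}

\begin{thm}[{\cite[Theorem~5.6]{DH24}; see Theorem~\ref{thm:wcv}}]
\label{thm:introwcv}
This rule defines an algebraic isomorphism of reduced representation varieties,
and hence of wild character varieties.
\end{thm}

Both theorems come from the single identity
\begin{equation}\label{eq:key}
\sum_{J\text{ positive}}\wh\iota_\hJ\,p_J=0 .
\end{equation}
It involves only the dominant coefficients of solutions of $E$ and the
recessive solutions of $\wh E$. To prove it, we therefore only have to decide
whether a Laplace integral has the largest possible growth in a given direction.
Integrals along fixed rays are enough for this. No contour is deformed, and the
intermediate steps of the Stokes filtration are never computed. On the other
hand, the Stokes multipliers of $\wh E$ are the coefficients of the unique
linear relations among consecutive recessive solutions. Composing
\eqref{eq:key} with $\iota_I$ produces such a relation, so the multipliers can
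be read off.

The proof of Theorem~\ref{thm:intro} quotes two classical facts, both already
needed to state it: the existence of canonical sectorial solutions
(Theorem~\ref{thm:sum}), and the stationary phase formula for exponents and
their multiplicities (Theorem~\ref{thm:phase}). For Theorem~\ref{thm:introwcv}
we also use the Riemann--Hilbert--Birkhoff correspondence.

Several ideas are borrowed. The intervals and the deformation data go back to
\cite{Moc18}, and Lemma~\ref{lem:arrows} reproves \cite[Lemma~4.3]{DH24}.
Linear relations among recessive solutions with Stokes multipliers as
coefficients are classical for scalar equations \cite{Sib75,Suz00}, and they
appear for symmetric classes in \cite{DH26}. For those classes, \eqref{eq:key}
is a form of the Gale duality of \cite[Theorem~1.1]{DH26}, and our comparison
of coefficients parallels the combinatorial Gale transform of \cite{MGOST14}.
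Our integrals are periods of rapid decay cycles in the sense of \cite{BE04}, as
are those of \cite{Moc10,Moc18}. What we add is the direct proof of
\eqref{eq:key} and the short deduction of the whole rule from it.

\subsection*{Structure of the article}
Section~\ref{sec:SLS} fixes conventions. Section~\ref{sec:def} contains the
linear algebra of a single Stokes local system. In Section~\ref{sec:alg} we
prove \eqref{eq:key} and the two theorems. Section~\ref{sec:ex} compares the
result with two examples of \cite{DH24}.

\section{Formal data and Stokes local systems}\label{sec:SLS}

\subsection{Formal local systems}
Let $\partial=\R/2\pi\Z$ be the circle of directions at infinity. The point
$\theta$ stands for the ray $\R_{\ge0}\,e^{-i\theta}$, so that $\partial$ is
oriented as in \cite{DH24}. Fix a $\C[z]$-basis of the module $M$ of global
sections of $E$, and let $n$ be its rank. By the Levelt--Turrittin theorem
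there is a formal fundamental matrix of flat sections
\[
F(z)\,z^{\Lambda}e^{Q(z)},\qquad F\in\GL_n\bigl(\C(\!(z^{-1/r})\!)\bigr),
\]
where $Q$ is the diagonal matrix of exponents and $\Lambda$ is a constant
matrix commuting with $Q$. Its columns span the \emph{formal local system}
$V^0$ on $\partial$. The fibres $V^0_\theta=\bigoplus_fV^0_\theta(f)$ are graded
by the germs $f$ of exponents at $\theta$.

These germs form a covering $\II\to\partial$. Its components $\cir{az^k}$ are
the \emph{active circles}, and each has degree $r$. We also regard $V^0$ as a
local system on $\II$. Its rank $n_l$ on the $l$-th circle is the
\emph{multiplicity} of that circle, and the circles with their multiplicities
form the \emph{irregular class} $\Theta$. With $\nu=\sum_l n_l$ we have $n=r\nu$.

\subsection{Stokes local systems}
There is a \emph{Stokes arrow} $f\to g$ over $d\in\partial$ if $f,g$ are germs
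of exponents at $d$ and $f-g$ is real and positive on the ray $d$. Such a
direction $d$ is called \emph{singular}. We write $d-$ and $d+$ for directions
just before and just after $d$.

\begin{thm}[{see \cite{MR91,LR94}}]\label{thm:sum}
For each nonsingular $\theta$ there is a unique fundamental matrix
$F_\theta\,z^\Lambda e^{Q}$ of flat sections such that $F_\theta$ is asymptotic
to $F$ on a sector of opening $>\alpha$ bisected by $\theta$. The resulting
isomorphism $\sigma_\theta\colon V^0_\theta\to V$ is locally constant in
$\theta$. At a singular direction $d$, the Stokes factor
\[
S_d=\sigma_{d+}^{-1}\,\sigma_{d-}
\]
is the sum of the identity and of one block $V^0_d(f)\to V^0_d(g)$ for each
Stokes arrow $f\to g$ over $d$.
\end{thm}

A \emph{Stokes local system} of class $\Theta$ is a triple $\VV=(V^0,V,\sigma)$
in which the isomorphisms $\sigma_\theta$ have the last two properties. In the
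picture of \cite{Boa21,DH24}, $V^0$ lives on the halo, $V$ is the constant
local system on the interior, and the preferred splittings $\sigma_\theta$ glue
the two between consecutive tangential punctures. By the
Riemann--Hilbert--Birkhoff correspondence \cite{Mal91,Boa21}, every Stokes local
system comes from a connection, which is unique up to isomorphism.

\section{Deformation data and Stokes multipliers}\label{sec:def}

In this section $\VV$ is any Stokes local system of class $\Theta$.

\subsection{Distinguished intervals}
The zeros of $\real f$ cut each active circle into $2s$ open intervals of
length $\alpha$, on which $\real f$ is alternately positive and negative. Let
$A_+$ and $A_-$ be the sets of positive and negative intervals of all the
circles. In this section $P$ always denotes a positive interval and $N$ a
negative one. We write $I^-$ and $I^+$ for the intervals preceding and
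following $I$ on its circle. The formal local system amounts to the spaces
$K_I=\Gamma(I,V^0)$ and the parallel transports $\kappa_I\colon K_I\to K_{I^+}$.

Let $m_I\in\partial$ be the direction of the midpoint of $I$. On $I\in A_\pm$
the exponent is
\begin{equation}\label{eq:f}
f(\rho e^{-i\theta})=\pm\frac{\rho^k}{k}\,e^{-ik(\theta-m_I)},
\qquad |\theta-m_I|<\alpha/2 .
\end{equation}
In particular, $I$ is determined by its sign and by $m_I$. Let
$\delta(I,J)\in(-\pi,\pi]$ represent $m_J-m_I$. For intervals $I,J$ of opposite
signs there are three cases:
\begin{itemize}
\item $|\delta(I,J)|<\alpha$, and we say that $I$ and $J$ \emph{overlap};
\item $\delta(I,J)=\pm\alpha$, which means that $J=I^\pm$;
\item $|\delta(I,J)|>\alpha$, and we say that $I$ and $J$ are \emph{apart}.
\end{itemize}

\begin{lemma}\label{lem:arrows}
Every Stokes arrow goes from a positive interval $P$ to a negative interval $N$
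overlapping it. Each overlapping pair carries exactly one arrow, which lies over
$m_P+\frac12\delta(P,N)$.
\end{lemma}

\begin{proof}
As $|f|=|g|$, we have $f-g>0$ on the ray $d$ if and only if $\real f>0$ and
$g=-\bar f$ there. By \eqref{eq:f}, this says that $f$ lies in some $P$ and $g$
in some $N$, with $d-m_P=m_N-d\in(-\alpha/2,\alpha/2)$.
\end{proof}

The block of the Stokes factor belonging to this arrow is the \emph{Stokes
multiplier} $S_{NP}\colon K_P\to K_N$.

\subsection{Relations among recessive solutions}
For a nonsingular direction $\theta$ in or near the closure of $I$, the space
$K_I$ is a graded piece of $V^0_\theta$. Thus $\sigma_\theta$ gives an inclusion
$\iota_I^\theta\colon K_I\to V$ and a projection $p_I^\theta\colon V\to K_I$.

\begin{defi}[{\cite[Definitions~4.8 and~4.9]{DH24}}]
Put $\iota_I=\iota_I^{m_I-}$ and $p_I=p_I^{m_I+}$. The \emph{deformation datum}
of the arrow $P\to N$ is $R_{NP}=p_N\,\iota_P$. It is the parallel transport
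along the Stokes path of this arrow.
\end{defi}

\begin{lemma}\label{lem:rel}
For all $P\in A_+$ and $N\in A_-$ we have
\begin{equation}\label{eq:band}
p_P\,\iota_N=0\ \text{ if $P$ and $N$ overlap},\qquad
p_{N^+}\iota_N=\kappa_N,\qquad p_{N^-}\iota_N=\kappa_{N^-}^{-1},
\end{equation}
and
\begin{align}
\iota_P&=\iota_{P^-}\kappa_{P^-}^{-1}-\sum_{-\alpha<\delta(P,N')<0}\iota_{N'}S_{N'P}
=\iota_{P^+}\kappa_P+\sum_{0\le\delta(P,N')<\alpha}\iota_{N'}S_{N'P},
\label{eq:iota}\\
p_N&=\kappa_{N^-}p_{N^-}+\sum_{-\alpha<\delta(N,P')\le0}S_{NP'}\,p_{P'}
=\kappa_N^{-1}p_{N^+}-\sum_{0<\delta(N,P')<\alpha}S_{NP'}\,p_{P'}.
\label{eq:p}
\end{align}
\end{lemma}

\begin{proof}
Since $\sigma_{d-}=\sigma_{d+}S_d$, the map $\iota^\theta_I$ can jump only at
the source of an arrow, and $p_I^\theta$ only at a target. By
Lemma~\ref{lem:arrows}, $\iota_N^\theta=\iota_N$ on a neighbourhood of the
closure of $N$, and $p_P^\theta=p_P$ on a neighbourhood of the closure of $P$.
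If $|\delta(P,N)|\le\alpha$, we can therefore compute $p_P$ and $\iota_N$ from
the same $\sigma_\theta$. The spaces $K_P$ and $K_N$ are different graded pieces
of $V^0_\theta$ if $P$ and $N$ overlap, and they are the same piece if
$P=N^\pm$. This gives \eqref{eq:band}.

Now let $\theta$ run through $P$. The map $\iota_P^\theta$ starts as
$\iota_{P^-}\kappa_{P^-}^{-1}$ and ends as $\iota_{P^+}\kappa_P$. At the arrow
$P\to N'$ it jumps by $\iota_P^{d+}-\iota_P^{d-}=-\iota_{N'}S_{N'P}$. Adding the
jumps on either side of $m_P-$ gives \eqref{eq:iota}. Likewise $p_N^\theta$
goes from $\kappa_{N^-}p_{N^-}$ to $\kappa_N^{-1}p_{N^+}$, with jumps
$p_N^{d+}-p_N^{d-}=S_{NP'}\,p_{P'}$. This gives \eqref{eq:p}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $X_N$ and $Y_P$ be linear maps.
\begin{enumerate}[(a)]
\item If $P$ is fixed and $\sum_{-\alpha<\delta(P,N)\le\alpha}\iota_NX_N=0$,
then all these $X_N$ vanish.
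\item If $N$ is fixed and $\sum_{-\alpha<\delta(N,P)\le\alpha}Y_P\,p_P=0$,
then all these $Y_P$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X_N\neq0$ with $\delta(P,N)$ minimal. All later intervals in the
sum overlap $N^+$, so applying $p_{N^+}$ gives $\kappa_NX_N=0$ by
\eqref{eq:band}. This is a contradiction. For (b), take the first $P$ with
$Y_P\neq0$ and compose with $\iota_{P^+}$.
\end{proof}

\subsection{Deformation data are Stokes multipliers}

\begin{prop}\label{prop:RS}
For an arrow $P\to N$ we have $R_{NP}=-S_{NP}$ if $\delta(P,N)<0$, and
$R_{NP}=S_{NP}$ otherwise. The formal local system and the deformation data
determine $\VV$ up to isomorphism.
\end{prop}

\begin{proof}
We have $p_N\iota_N=\id$, because $\iota_N=\iota_N^{m_N+}$. Next, let
$N'\neq N$ with $-\alpha<\delta(N,N')\le\alpha$. Use the first expression in
\eqref{eq:p} if $\delta(N,N')<0$, and the second otherwise. Every positive
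interval occurring in it overlaps $N'$, so $p_N\iota_{N'}=0$.

Now apply $p_N$ to the first expression in \eqref{eq:iota} if $\delta(P,N)<0$,
and to the second otherwise. Every negative interval $N'$ occurring in it
satisfies $-\alpha<\delta(N,N')\le\alpha$. Only the term $N'=N$ survives, which
gives the formula.

Finally, if $(V^0,V,\sigma)$ and $(V^0,V',\sigma')$ have the same deformation
data, then they have the same Stokes factors. So
$\sigma'_\theta\sigma_\theta^{-1}\colon V\to V'$ does not depend on $\theta$,
and it defines an isomorphism between them.
\end{proof}

\section{The transformation rule}\label{sec:alg}

\subsection{The Legendre transform}
As in \cite{DH24}, the Fourier transform $\wh M$ is the vector space $M$ on
which $w$ acts as $-\nabla_{\partial_z}$ and $\partial_w$ acts as $z$. The
\emph{Legendre transform} $\wh f=\ell(f)$ of a germ $f$ is defined by $w=f'(z)$
and $\wh f(w)=f(z)-zw$. It is inverted by $z=-\wh f\,'(w)$.

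\begin{thm}[{stationary phase, \cite{Mal91,Sab08}}]\label{thm:phase}
If all exponents of a connection $E$ on the affine line have degree $>1$, then
$\wh M$ is the module of sections of a connection $\wh E$ on the affine line.
The active circles of $\wh E$ are the Legendre transforms of those of $E$, with
the same multiplicities.
\end{thm}

For our exponents,
\[
zw=kf(z),\qquad \wh f(w)=(1-k)f(z),\qquad |w|=|z|^{k-1}.
\]
So $\wh f$ is a monomial of degree $\hk$ whose coefficient has modulus $1/\hk$.
Section~\ref{sec:def} thus applies to $\wh E$, with $\wh\alpha$ in place of
$\alpha$, and $\dim\wh V=(s-r)\nu$. The homeomorphism
$\ell\colon\II\to\wh\II$ preserves orientation and sends each interval $I$ to
an interval $\hI$ of the opposite sign. At a midpoint, $zw$ is real and has the
sign of $f$. For $I\in A_-$ and $J\in A_+$ we get
\[
m_\hJ=-m_J,\qquad m_\hI=\pi-m_I,\qquad |\delta(\hI,\hJ)|=\pi-|\delta(I,J)| .
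\]
Since $\alpha+\wh\alpha=\pi$, it follows that
\begin{equation}\label{eq:swap}
\text{$\ell$ exchanges the pairs that overlap with the pairs that are apart.}
\end{equation}

\subsection{Laplace integrals along rays}

\begin{prop}\label{prop:key}
There are isomorphisms $\psi_J\colon K_J\to\wh K_\hJ$, for $J\in A_+$, such that
\[
\sum_{J\in A_+}\wh\iota_\hJ\,\psi_J\,p_J=0 .
\]
\end{prop}

\begin{proof}
For $\lambda\in V^*$ and $u\in M$, let $\lambda[u](z)$ be the value of $\lambda$
on the flat section through $u(z)$. This identifies $V^*$ with the space of
$\C[z]\langle\partial_z\rangle$-linear maps from $M$ to the entire functions.
If $\xi$ is the row vector of $\lambda\circ\sigma_\theta$, then
\begin{equation}\label{eq:dual}
\lambda[u]=\xi\,e^{-Q}z^{-\Lambda}F_\theta^{-1}u .
\end{equation}
The same holds for $\wh V^*$ and $\wh M$.

\smallskip
\emph{Step 1: growth along the middle rays.}
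Let $J\in A_+$ and $\lambda_J\in K_J^*$. By \eqref{eq:dual} with $\theta=m_J+$,
\[
(\lambda_Jp_J)[u](\rho e^{-im_J})=e^{-\rho^k/k}\,\varphi_J(\rho),
\]
where $\varphi_J$ is continuous on $[0,\infty)$ and has polynomial growth. It
has an asymptotic expansion in complex powers of $\rho$ and powers of
$\log\rho$. If $\lambda_J\neq0$, this expansion is nonzero for some $u$, because
$F$ is invertible. Collecting its largest terms gives
\begin{equation}\label{eq:amp}
\varphi_J(\rho)=\rho^\beta(\log\rho)^j\bigl(T(\log\rho)+o(1)\bigr),
\end{equation}
where $\beta\in\R$, $j\ge0$, and $T(y)=\sum_\gamma c_\gamma e^{i\gamma y}$ is a
nonzero finite sum with real frequencies $\gamma$.

Call a function on the ray $m_\hJ$ \emph{small} if it is
$O(\exp(c|w|^{\hk}))$ for some $c<1/\hk$. On this ray the exponent of $\hJ$
equals $-|w|^{\hk}/\hk$. Every other exponent has the same modulus and a
different argument, hence a strictly larger real part. The matrices
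$(\wh F_\theta\,w^{\wh\Lambda})^{\pm1}$ have polynomial growth. For
$\mu\in\wh V^*$, formula \eqref{eq:dual} with $\theta=m_\hJ-$ therefore gives
\begin{equation}\label{eq:small}
\mu\,\wh\iota_\hJ=0\iff\text{$\mu[u]$ is small on the ray $m_\hJ$ for every $u$.}
\end{equation}

\smallskip
\emph{Step 2: the integrals.}
Let $Z$ be the space of families $\lambda=(\lambda_J)\in\bigoplus_{J\in A_+}K_J^*$
with $\sum_J\lambda_Jp_J=0$. For $\lambda\in Z$ and $u\in M$, put
\[
L(\lambda)[u](w)=\sum_{J\in A_+}\int_0^{\infty\cdot e^{-im_J}}
e^{zw}\,(\lambda_Jp_J)[u](z)\,dz .
\]
This is an entire function of $w$, since $k>1$. Replacing $u$ by $zu$
differentiates it. Replacing $u$ by $-\nabla_{\partial_z}u$ multiplies it by
$w$: on integrating by parts, the boundary terms at $0$ add up to
$(\sum_J\lambda_Jp_J)[u](0)=0$. We have thus defined a linear map
$L\colon Z\to\wh V^*$.

\smallskip
\emph{Step 3: Laplace's method.}
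We claim that for every $J\in A_+$,
\begin{equation}\label{eq:kernels}
L(\lambda)\,\wh\iota_\hJ=0\iff\lambda_J=0 .
\end{equation}
On the ray $m_\hJ=-m_J$ write $w=x^{k-1}e^{im_J}$, so that $|w|^{\hk}=x^k$. With
$z=xte^{-im_{J'}}$ and $\eta=m_J-m_{J'}$, the term of $L(\lambda)[u](w)$ indexed
by $J'$ becomes
\[
x\,e^{-im_{J'}}\int_0^\infty
\exp\Bigl(x^k\bigl(te^{i\eta}-t^k/k\bigr)\Bigr)\,\varphi_{J'}(xt)\,dt .
\]
On $[0,\infty)$ the function $t-t^k/k$ has maximum $1/\hk$, attained only at
$t=1$. If $J'\neq J$, then $\cos\eta<1$, so the maximum of $t\cos\eta-t^k/k$ is
less than $1/\hk$ and the term is small. With \eqref{eq:small}, this proves the
implication from right to left.

Now let $\lambda_J\neq0$, choose $u$ as in \eqref{eq:amp}, and consider the term
$J'=J$. The part of the integral outside any fixed neighbourhood of $t=1$ is
small. As $T$ is bounded and uniformly continuous,
$\varphi_J(xt)\,x^{-\beta}(\log x)^{-j}-T(\log x)$ tends to $0$ when
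$(t,x)\to(1,\infty)$. The integral therefore equals
\[
x^\beta(\log x)^j\bigl(T(\log x)+o(1)\bigr)\int_0^\infty e^{x^k(t-t^k/k)}\,dt ,
\]
and the last factor is $\exp\bigl((1/\hk+o(1))x^k\bigr)$. The function $T$ does
not tend to $0$ at $+\infty$, since its mean square is $\sum|c_\gamma|^2>0$. So
this term is not small, while all the others are. This proves
\eqref{eq:kernels}.

\smallskip
\emph{Step 4: dimensions.}
By \eqref{eq:kernels}, $L$ is injective. Each active circle has $s$ positive
intervals, so $\dim Z\ge s\nu-r\nu=\dim\wh V$. Hence $L$ is bijective, and
$\lambda\mapsto L(\lambda)\,\wh\iota_\hJ$ maps $Z$ onto $\wh K_\hJ^*$. The map
$\lambda\mapsto\lambda_J$ has the same kernel and a target of the same
dimension. So there is an isomorphism $\psi_J\colon K_J\to\wh K_\hJ$ with
$\lambda_J=L(\lambda)\,\wh\iota_\hJ\,\psi_J$ for all $\lambda\in Z$. Then
\[
L(\lambda)\sum_J\wh\iota_\hJ\,\psi_J\,p_J=\sum_J\lambda_Jp_J=0
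\]
for all $\lambda\in Z$. The proposition follows, since $L$ is surjective.
\end{proof}

\subsection{The Stokes local system of the Fourier transform}

\begin{thm}\label{thm:main}
Let $\VV$ and $\wh\VV$ be the Stokes local systems of $E$ and $\wh E$. There are
identifications $\wh K_\hI=K_I$, for all intervals $I$, with the following
properties. Let $I\in A_-$ and $J\in A_+$, so that $\hI$ is positive and $\hJ$
is negative.
\begin{enumerate}[(1)]
\item The gluing maps are $\wh\kappa_\hJ=\kappa_J$ and $\wh\kappa_\hI=-\kappa_I$.
\item For each Stokes arrow $\hI\to\hJ$ we have $\wh S_{\hJ\hI}=-p_J\,\iota_I$, and
\[
\wh R_{\hJ\hI}=
\begin{cases}
\phantom{-}p_J\,\iota_I&\text{if $\hJ$ comes before $\hI$, i.e.\ $\delta(\hI,\hJ)<0$},\\
-p_J\,\iota_I&\text{otherwise}.
\end{cases}
\]
\item For each Stokes arrow $J\to I$ we have $S_{IJ}=\wh p_\hI\,\wh\iota_\hJ$.
\end{enumerate}
The gluing maps in {\rm(1)} and the deformation data in {\rm(2)} determine
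$\wh\VV$ up to isomorphism.
\end{thm}

\begin{proof}
For $J\in A_+$, identify $K_J$ with $\wh K_\hJ$ by $\psi_J$, so that
\eqref{eq:key} holds. For $I\in A_-$, choose the identification for which
$\wh\kappa_{\hI^-}=\kappa_{I^-}$. This gives the first half of (1).

Fix $I\in A_-$ and compose \eqref{eq:key} with $\iota_I$. By \eqref{eq:band},
the terms with $J$ overlapping $I$ vanish. By \eqref{eq:swap}, the $J$ that are
apart from $I$ correspond to the arrows $\hI\to\hJ$. Hence
\begin{equation}\label{eq:first}
\wh\iota_{\hI^-}\,\kappa_{I^-}^{-1}+\sum_{\hI\to\hJ}\wh\iota_\hJ\,(p_J\iota_I)
+\wh\iota_{\hI^+}\,\kappa_I=0 .
\end{equation}
On the other hand, equating the two expressions \eqref{eq:iota} for
$\wh\iota_\hI$ gives
\[
\wh\iota_{\hI^-}\,\wh\kappa_{\hI^-}^{-1}-\sum_{\hI\to\hJ}\wh\iota_\hJ\,\wh S_{\hJ\hI}
-\wh\iota_{\hI^+}\,\wh\kappa_\hI=0 .
\]
The first terms of the two relations agree. Subtracting and applying
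Lemma~\ref{lem:indep}(a), we find $\wh\kappa_\hI=-\kappa_I$ and
$\wh S_{\hJ\hI}=-p_J\iota_I$. Proposition~\ref{prop:RS} gives the rest of (2)
and the last assertion.

For (3), apply $\wh p_\hI$ to \eqref{eq:key}. By \eqref{eq:band},
\eqref{eq:swap} and (1),
\[
\kappa_{I^-}\,p_{I^-}+\sum_{J\to I}(\wh p_\hI\,\wh\iota_\hJ)\,p_J
-\kappa_I^{-1}p_{I^+}=0 .
\]
By \eqref{eq:p}, the same relation holds with $S_{IJ}$ in place of
$\wh p_\hI\,\wh\iota_\hJ$. Lemma~\ref{lem:indep}(b) shows that the two are equal.
\end{proof}

\begin{rem}
Parts (1) and (2), with the last assertion, give \cite[Theorem~5.3]{DH24}. By
(1) we have $\wh V^0\cong\ell_*V^0\otimes W$, where $W$ has rank one and
monodromy $(-1)^s$ around each active circle. In \cite[Theorem~1.1]{DH24}, $W$
is placed on the circle of directions. It should be read on the active circles,
in agreement with the detailed statement and the Airy example given there.
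\end{rem}

\subsection{Wild character varieties}
Choose a point inside an interval $I_l$ on each active circle of $\Theta$, and
use its image under $\ell$ for $\wh\Theta$. A \emph{minimal framing} of $\VV$ is
a basis of each $K_{I_l}$. The \emph{reduced representation variety}
$\cE_\Theta$ parametrises the minimally framed Stokes local systems of class
$\Theta$. After transporting the bases along the circles, its coordinates are
the Stokes multipliers and the monodromies $h_l\in\GL_{n_l}(\C)$ of $V^0$ around
the circles. It is cut out by the equation $hS_{d_q}\cdots S_{d_1}=\id$, where
$d_1,\dots,d_q$ are the singular directions in order and $h$ is the monodromy of
$V^0$ around $\partial$. The group $\breve H=\prod_l\GL_{n_l}(\C)$ changes the
framing, and the affine quotient is the wild character variety
$\mathcal M_B(\Theta)$.

Let $\Phi$ send a framed $\VV$ to $\wh\VV$, framed through the identifications
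of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:wcv}
The map $\Phi\colon\cE_\Theta\to\cE_{\wh\Theta}$ is an $\breve H$-equivariant
algebraic isomorphism. It induces an isomorphism
$\mathcal M_B(\Theta)\cong\mathcal M_B(\wh\Theta)$.
\end{thm}

\begin{proof}
Each $p_J\iota_I$ is a block of a product of Stokes factors and parallel
transports in $V^0$, so its entries are regular functions on $\cE_\Theta$. By
parts (1) and (2) of Theorem~\ref{thm:main}, $\Phi$ is a well-defined morphism.
It is equivariant by construction. The Fourier transform has order four, so by
Theorem~\ref{thm:phase} every connection of class $\wh\Theta$ is the transform
of one of class $\Theta$. As framings correspond bijectively, $\Phi$ is
surjective. Finally, parts (1) and (3) express the coordinates of $\VV$ as
regular functions of $\Phi(\VV)$. So $\Phi$ is injective and its inverse is a
morphism.
\end{proof}

\begin{rem}
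It is asked in \cite[Remark~5.7]{DH24} whether one can see, without passing
through connections, that the rule produces a Stokes local system. This can be
done as follows. Given $\VV$, define $\wh V^0$ and the $\wh S_{\hJ\hI}$ by (1)
and (2). Let $\wh V$ be the cokernel of
$(p_J)\colon V\to\bigoplus_{J\in A_+}K_J$, and let
$\wh\iota_\hJ\colon K_J\to\wh V$ be the natural maps. Then \eqref{eq:key} holds,
and hence so does \eqref{eq:first}. Define
$\wh\sigma_\theta\colon\wh V^0_\theta\to\wh V$ to be $\wh\iota_\hJ$ on a negative
piece $\wh K_\hJ$. On a positive piece $\wh K_\hI$, define it to be
$\wh\iota_{\hI^-}\wh\kappa_{\hI^-}^{-1}-\sum\wh\iota_\hJ\,\wh S_{\hJ\hI}$, summed
over the arrows that leave $\hI$ before $\theta$. By \eqref{eq:first}, this
equals $\wh\iota_{\hI^+}\wh\kappa_\hI$ at the end of $\hI$. So the maps
$\wh\sigma_\theta$ jump exactly by the prescribed Stokes factors. They therefore
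have a common image, which contains the image of every $\wh\iota_\hJ$ and is
thus $\wh V$. Since $\dim\wh V\ge(s-r)\nu=\dim\wh V^0_\theta$, they are
isomorphisms.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{The Airy case}
Let $E$ have rank one and flat section $e^{z^3/3}$. All the maps $\kappa_I$,
$\iota_I$, $p_I$ equal $1$. Identity \eqref{eq:key} says that three recessive
solutions of the Airy equation add up to zero. Each $I\in A_-$ is apart from
exactly one $J\in A_+$, and $\delta(\hI,\hJ)=0$ for this pair. So the three
deformation data of $\wh E$ equal $-1$, as found in \cite[\S6.2]{DH24}.

\subsection{The case of slopes $5/2$ and $5/3$}
Let $\Theta=\cir{\frac25z^{5/2}}$, with multiplicity one. For each
$j\in\Z/5\Z$ there are intervals $P_j\in A_+$ and $N_j\in A_-$ with midpoint
$2\pi j/5$, and $P_j^\pm=N_{j\pm1}$. As $\det h=1$, the monodromy around the
active circle is $-1$, so we can choose bases with $\kappa_{N_j}=1$ and
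$\kappa_{P_j}=-1$. Put $y_j=\iota_{N_j}(1)$ and $t_j=S_{N_jP_j}$. Then
\eqref{eq:iota} reads
\[
y_{j-1}+y_{j+1}=t_j\,y_j .
\]
The intervals apart from $N_j$ are $P_{j\pm2}$, and \eqref{eq:band} gives
$p_{P_{j\pm2}}(y_j)=\pm t_{j\pm1}$. The transform has slope $5/3$ and monodromy
$1$ around its active circle, and its ten Stokes multipliers are the numbers
$\pm t_j$. This is consistent with \cite[\S6.3]{DH24}, where, in other bases,
each multiplier in slope $5/2$ is found to equal one in slope $5/3$ up to sign.

\end{document}
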